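\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\bd}{\partial}
\newcommand{\tb}{\partial_{\tau}}
\newcommand{\trb}{\partial_{\pitchfork}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Morse--Novikov Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantwell and Conlon showed that the classes of nonsingular foliated forms on a sutured $3$--manifold $M$ fill finitely many convex, polyhedral cones in $H^1(M;\R)$. We extend this finiteness theorem to forms with zeros. For every $M$ and every $n$, the classes represented by Morse forms with at most $n$ zeros make up, modulo the classes of embedded tori, a finite union of open, convex, rational polyhedral cones. Thus, if every torus separates, the least number of zeros is constant on the cells of a finite rational fan. An example shows that the passage to the quotient by the tori cannot be omitted.
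\end{abstract}

\maketitle

\section{Introduction}

Thurston~\cite{Th} proved that the classes of closed, nonsingular $1$--forms on a compact $3$--manifold, transverse to the boundary, are governed by a finite polyhedron. Cantwell and Conlon~\cite[Theorem~1.1]{CC1} found the corresponding theorem for a sutured manifold $(M,\gamma)$. Following them, we write $\tb M=R_+\cup R_-$ and $\trb M=\gamma$, and $H^1(M)$ denotes real cohomology. Taut foliations with holonomy only along $\tb M$ are described by closed, nonsingular forms on $M\sm\tb M$ which blow up at $\tb M$. The classes of these forms fill the interiors of finitely many convex, polyhedral ``foliation cones''.

That theory was revised and completed in~\cite{CC2}. The cones have since been identified in terms of sutured Floer homology~\cite{Al,AFJ}, fibered cones of closed manifolds~\cite{LMT} and veering branched surfaces~\cite{LT}. These results describe the classes that can be represented without zeros, and many manifolds have no such class. Here we consider all of $H^1(M)$, sorting the classes by the number of singular points that a foliation in the class must have.

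Throughout, $M$ is a compact, connected, oriented, sutured $3$--manifold. A \emph{boundary field} is a nonsingular vector field $V$ near $\bd M$ which is tangent to $\trb M$, points inward along $R_-$ and points outward along $R_+$.

\begin{defn}
A closed $1$--form $\omega$ on $M$ is \emph{adapted} if its zeros are nondegenerate and $\omega(V)>0$ along $\bd M$ for some boundary field $V$. The \emph{Morse--Novikov number} $m(u)$ of $u\in H^1(M)$ is the least number of zeros of an adapted form in the class $u$, and is $\infty$ if there is no such form. We set
$$\OO_n=\{u\in H^1(M)\mid m(u)\le n\}.$$
\end{defn}

Forms that blow up at $\tb M$ give the same numbers. Indeed, let $r$ be the collar coordinate defined by $V$ and let $\psi(r)$ be a nonincreasing cutoff function. Adding $\mp d(\psi\log r)$ near $R_\pm$ makes an adapted form blow up without creating zeros, and deleting a thin collar reverses the process. Thus $\OO_0$ is the set of foliated classes of~\cite{CC1}. Each $\OO_n$ is invariant under positive scalars, and is open because nondegenerate zeros are stable.

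Let $\TT\subset H^1(M)$ be the span of the Poincar\'e duals of the embedded tori in $M$, and let $\pi\colon H^1(M)\to H^1(M)/\TT$ be the projection.

\begin{theorem}\label{main}
For every $M$ and every $n\ge0$, the set $\pi(\OO_n)$ is a finite union of open, convex, rational polyhedral cones. In particular, if every torus in $M$ separates, then $\OO_n$ itself is such a union.
\end{theorem}

\begin{cor}\label{fan}
If every torus in $M$ separates, there is a finite arrangement of rational hyperplanes through the origin of $H^1(M)$ such that $m$ is constant on each cell of the arrangement.
\end{cor}

The corollary applies to all irreducible, atoroidal sutured manifolds. It also applies to all sutured submanifolds of $S^3$, hence to link complements and to the Seifert surface complements studied in~\cite{CC1}.

For $n=0$, the foliation cones are invariant under translation by the classes of reducing tori~\cite[Section~3 and Correction]{CC1}. One would therefore hope that $\OO_n$ is always polyhedral. This is false.

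\begin{theorem}\label{counter}
There is an irreducible sutured manifold, bounded by a single toral suture, and an affine line in its first cohomology whose intersection with $\OO_6$ has infinitely many components.
\end{theorem}

\begin{rem}
For $n>0$ the cones cannot be made disjoint, and $m$ need not be constant on the normal cones of the sutured Floer polytope (Example~\ref{ex1}). We make no assertion about isotopy classes of forms with zeros.
\end{rem}

The problem of minimizing the zeros of a closed form goes back to Novikov~\cite{No}. Its connection with Heegaard splittings of sutured manifolds comes from the work of Goda~\cite{Go}, and was developed by Manjarrez-Guti\'errez~\cite{MG} and Baker~\cite{Ba}. The closest earlier work for $n>0$ is that of Baker and Manjarrez-Guti\'errez~\cite{BM1}. They regard the handle number as a function of the class and show that it is bounded, constant on rays and upper semicontinuous. To our knowledge, no finiteness theorem for its sublevel sets was known when $n>0$.

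The proof of Theorem~\ref{main} uses branched surfaces, as do Oertel's study of the Thurston norm~\cite{Oe} and~\cite[Section~6]{CC1}. Two new difficulties arise. Our surfaces need not be taut, so the usual branched surfaces need not be transversely orientable. Also, the number of critical points can rise when product pieces are cut off. We show that both difficulties are confined to $I$--bundles of bounded genus. Splitting along these gives a possibly infinite family of oriented branched surfaces, but their cones are generated by surfaces of bounded topology, and this is enough. Neither the case $n=0$ nor Handel--Miller theory is used.

\section{From forms to surfaces}\label{surfaces}

A \emph{block} is a compact, oriented, possibly disconnected sutured manifold $N$ without toral sutures. It is \emph{two-ended} if each component meets both $R_+$ and $R_-$. A Morse function $g\colon N\to[0,1]$ is understood to have $g^{-1}(0)=R_-$ and $g^{-1}(1)=R_+$, and to be a height function on the sutures. If $c_i$ is the number of its critical points of index $i$, set
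$$\mu(g)=c_1+c_2-c_0-c_3,\qquad h(N)=\min_g\mu(g).$$
We use the following facts from elementary Morse theory.
\begin{enumerate}
\item[(H1)] $h(N)$ is the minimum of $\frac12\chi(R_-)+\frac12\chi(R_+)-\chi(\Sigma)$ over the Heegaard surfaces $\Sigma$ of $(N;R_-,R_+)$.
\item[(H2)] If $N$ is two-ended, local extrema can be cancelled, so some Morse function has exactly $h(N)$ critical points. Hence $\dim H_*(N,R_\pm)\le h(N)$ for coefficients in any rank one local system over a field.
\item[(H3)] Suppose that the sutured structure is defined by a vector field $V$ near $\bd N$ which enters along $R_-$, leaves along $R_+$ and runs from $R_-$ to $R_+$ on the sutures. Extra corners are allowed, and parts of sutures may degenerate to edges. Then the boundary conditions on $g$ can be exchanged for the condition $Vg>0$ near $\bd N$, and conversely, by changes in a collar that create no critical points.
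\item[(H4)] If a surface decomposes $N$ into a lower block $N_1$ and an upper block $N_2$, then $h(N)\le h(N_1)+h(N_2)$.
\end{enumerate}

We write $N|F$ for $N$ cut along a surface $F$. In the next lemma and its applications, when $F$ is a sphere, the two new boundary spheres are capped with balls.

\begin{lemma}\label{haken}
Let $F$ be a sphere in the block $N$, or a properly embedded disk with boundary in $R_+$ or in $R_-$. Then $h(N|F)=h(N)-\chi(F)$.
\end{lemma}

\begin{proof}
We use Haken's lemma in the sutured form of Casson and Gordon~\cite[Lemma~1.1]{CG}: after isotopy and surgery, an essential sphere or disk meets a given Heegaard surface in one circle. Capping a spherical component of $R_\pm$ lowers $h$ by exactly $1$, so we may assume that there are none.

By (H1), Haken's lemma and the uniqueness of prime decompositions, $h+2$ is additive under connected sum of connected blocks. Since $h(S^1\times S^2)=0$, this proves the assertion for spheres.

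If $F$ is a disk, cut along spheres disjoint from $F$ until $N|F$, and hence $N$, is irreducible. If $\bd F$ is inessential in $R_\pm$, then $F$ cuts off a ball, for which $h=-1$. Otherwise $F$ is isotopic to a disk meeting a minimal Heegaard surface in one circle. Compressing along that circle shows that $h(N|F)\le h(N)-1$. Conversely, restoring $F$ costs one critical point of index $1$ or $2$.
\end{proof}

Give $\trb M$ a flat metric with geodesic boundary. Fix a triangulation of $M$ in which $\tb M$ and $\trb M$ are subcomplexes and the edges in $\trb M$ are straight.

\begin{defn}
A properly embedded, transversely oriented surface $S\subset M$ is \emph{admissible} if
\begin{enumerate}
\item $\bd S$ is a normal curve which crosses each edge always in the same direction;
\item $S\cap\trb M$ is a level set of a map $\trb M\to\R/\Z$ that increases along some boundary field.
\end{enumerate}
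\end{defn}

For such a surface, $M|S$ is a block, namely the result of Gabai's sutured manifold decomposition~\cite{Ga}. We identify $H_2(M,\bd M)$ with $H^1(M)$.

\begin{prop}\label{surface}
Let $u\ne0$ be an integral class with $m(u)\le n$. There is an admissible surface $S$ such that $[S]=u$, the block $M|S$ is two-ended, and $h(M|S)\le n$. One can require $S$ to be normal. If $M$ is irreducible, one can instead require $S$ to be incompressible and without spherical components.
\end{prop}

\begin{proof}
Choose $f\colon M\to\R/\Z$ in the class $u$ such that $df$ is adapted and has at most $n$ zeros. The restriction $f|\tb M$ is homotopic to a map that is affine on simplices and has constant speed on each boundary circle. After a generic translation, the zero set of this map satisfies condition (1). Let $\varphi$ be a smoothing with the same zero set, and write $\varphi-f|\tb M=k$ with $k$ real valued.

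In the collar of $R_\pm$ defined by $V$, add $\psi(r)(k\pm C)$ to $f$, where $\psi(0)=1$ and $C>\max|k|$ is an integer. This does not decrease $Vf$, and now $f|\tb M=\varphi$. We may assume that $0$ is a regular value, and we set $S=f^{-1}(0)$. Since $f|\trb M$ is a submersion, $S$ meets each suture in coherently oriented spanning arcs or essential circles. An isotopy straightens these, making $S$ admissible. By (H3), $h(M|S)\le n$.

The following two moves preserve admissibility and the class $[S]$, and do not increase $h(M|S)$.

(a) \emph{Surgery along an interior disk $D$ with $D\cap S=\bd D$.} By Lemma~\ref{haken}, cutting $M|S$ along $D$ lowers $h$ by $1$. The ball $D\times I$ is then attached on the other side of $S$, at the cost of one critical point.

(b) \emph{Deletion of the components of $S$ adjacent to a component of $M|S$ that misses $R_+$ or $R_-$.} Such a region has no sutures, and the deleted components all point into it or all point out of it. Their union is null-homologous, and (H4) applies.

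Haken's normalization procedure, relative to $\bd S$, consists of isotopies, moves (a), and the deletion of closed components inside tetrahedra. Performed innermost first, these deletions are moves (b). No boundary compression is ever called for. Indeed, a disk in a tetrahedron that meets an edge twice must cross it in both directions, so that edge is not in $\bd M$. Thus $S$ can be made normal, and further moves (b) make $M|S$ two-ended. For the last assertion, apply (a) to compressing disks and then (b), each for as long as possible.
\end{proof}

\section{Removing product pieces}\label{products}

Cutting along a product annulus can raise $h$. For example, if $N$ is the exterior of a knot of tunnel number $t$ with two meridional sutures, then $2t\le h(N)\le2t+2$, and tunnel number can drop arbitrarily far under connected sum~\cite{Ko}. The next proposition gives conditions under which a product can be removed safely. The case of product disks is due to Goda~\cite{Go}. Product decompositions and handle numbers are also studied in~\cite{BM2}, whose results we do not use.

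\begin{prop}\label{window}
For each block $X$ and integer $n$, there is a number $g(X,n)$ with the following property. Let $N$ be obtained by gluing a product $Q\times I$ to $X$ along some of the sutures of $X$. Suppose that each component of $Q$ either has genus at least $g(X,n)$ or has a free (that is, unglued) boundary circle. If $h(N)\le n$, then $h(X)\le h(N)$.
\end{prop}

The proof uses thin position, in the following form.

\begin{theorem}[Scharlemann--Thompson]\label{thin}
Let $N$ be an irreducible, two-ended block with $R_\pm$ incompressible. Then $N$ has a Morse function with $\mu=h(N)$ and successive regular levels
$$R_-=F_0,\ \Sigma_1,\ F_1,\ \dots,\ \Sigma_k,\ F_k=R_+$$
with the following properties. No level contains a sphere and each $F_i$ is incompressible. The surface $\Sigma_i$ is a Heegaard surface of the region between $F_{i-1}$ and $F_i$. This splitting is a product except in at most one component, where it is strongly irreducible.
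\end{theorem}

This is the untelescoping theorem of~\cite{ST}; for the behavior of $\mu$, see~\cite{SS}. The argument rests on the results of~\cite{CG}, which are proved for sutured manifolds, and it is used for surfaces with boundary in~\cite{MG,Ba}.

Each compression body $C$ between consecutive levels contributes $\frac12(\chi(\bd_-C)-\chi(\bd_+C))\ge0$ to $\mu$. A connected region between $F_{i-1}$ and $F_i$ that contributes $0$ is a product, since it can be neither a solid torus nor closed. After omitting redundant levels, we therefore have
\begin{equation}\label{levels}
k\le\max(1,h(N)),\qquad \chi(R_-)-\chi(\Lambda)\le2h(N)\quad\text{for each level }\Lambda.
\end{equation}
In this section, ``level'' means one of these surfaces. The first part of the next lemma is a familiar sweep-out argument (cf~\cite{Sc}).

\begin{lemma}\label{sweep}
In this situation, let $\cA$ be a disjoint union of incompressible product annuli and product disks. After an isotopy, no closed curve in which $\cA$ meets a level bounds a disk in $\cA$ or in the level. If each component of $\cA$ meets each level in just one essential circle or one arc, then $h(N|\cA)\le h(N)$.
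\end{lemma}

\begin{proof}
For the $F_i$, use innermost disks. Next, sweep out a strongly irreducible component by copies $\Sigma^t$ of its Heegaard surface. Suppose that, for every regular $t$, some curve of $\Sigma^t\cap\cA$ bounds a disk in $\cA$ but not in $\Sigma^t$. An innermost such curve bounds a compressing disk for $\Sigma^t$. This disk lies below $\Sigma^t$ at the start of the sweep and above it at the end. The curves just before and just after a tangency can be made disjoint, so we obtain disjoint compressing disks on opposite sides, a contradiction. Hence there is a $t$ at which the inessential curves are inessential in both surfaces, and an isotopy removes them.

For the second assertion, $\cA$ meets each compression body in incompressible spanning annuli and product disks. An outermost arc argument gives a complete system of meridian disks disjoint from these, and in the remaining product they are vertical. Cutting along $\cA$ therefore produces compression bodies, with the same total value of $\chi(\bd_-)-\chi(\bd_+)$.
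\end{proof}

\begin{proof}[Proof of Proposition~\ref{window}]
Cutting along a sphere in $X$, or along a disk in $X$ with boundary in $R_\pm(X)$, lowers $h(X)$ and $h(N)$ equally. So we may assume that $X$ is irreducible and that $R_\pm(X)$ is incompressible. Components of $X$ without sutures are components of $N$. We discard them, changing $n$ by an amount that depends only on $X$. We transfer any components $D^2\times I$ of $X$ to $Q\times I$, and then discard the components of $Q\times I$ that are not attached to $X$. All these products have $h=0$. Now the sutures of $X$ and of $Q\times I$ are incompressible, and $N$ satisfies the hypotheses of Theorem~\ref{thin}. Choose an integer
$$g>(2n+1)\bigl(2n+1-\chi(R_-(X))\bigr).$$

\emph{Step 1. Producing free circles.} In each component of $Q$ without a free circle, choose $g$ disjoint once-punctured tori $Q_j$. Let $\cA$ consist of the glued sutures and the annuli $\bd Q_j\times I$, and apply Lemma~\ref{sweep}. Then no piece of a level $\Lambda$, cut along $\cA$, is a disk or a sphere.

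Let $P$ be a piece of $Q$ cut along the curves $\bd Q_j$. The projection $\Lambda\cap(P\times I)\to P$ is proper and of degree one. By Kneser's inequality, the excess
$$e(\Lambda,P)=\chi(P)-\chi(\Lambda\cap(P\times I))$$
is nonnegative. Since $\chi(\Lambda\cap X)\le0$, we obtain from \eqref{levels} that
$$\sum_Pe(\Lambda,P)\le\chi(Q)-\chi(\Lambda)\le2n-\chi(R_-(X)).$$
There are at most $2n+1$ interior levels, and each has at most one compressible component. Hence each component of $Q$ under consideration contains a $Q_j$ whose excess vanishes for all levels, and such that the handlebody $Q_j\times I$ contains no closed component of a level.

Each level meets this $Q_j\times I$ in some boundary parallel annuli and one component of Euler characteristic $-1$. That component projects to $Q_j$ with degree one. The induced map of free groups of rank two is onto, hence is an isomorphism. These components are therefore disjoint, incompressible punctured tori, and an isotopy makes them horizontal~\cite[Section~3]{Wa}. It follows that, for a nonseparating curve $c\subset Q_j$, the annulus $c\times I$ is isotopic to one that meets each level once.

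Cut $N$ along one such annulus for each of these components of $Q$. By Lemma~\ref{sweep}, $h(N)$ does not increase. Every component of $Q$ now has a free circle, and the hypotheses of Theorem~\ref{thin} still hold.

\emph{Step 2. Cutting off the product.} Choose disjoint arcs in $Q$, with ends on the free circles, that cut off a collar of each glued circle. Let $\cA$ be the union of the product disks over these arcs. Apply Theorem~\ref{thin} afresh, and then Lemma~\ref{sweep}. A level meets the boundary of each disk in two points, so it meets the disk in a single arc. Thus $h(N|\cA)\le h(N)$. But $N|\cA$ is the disjoint union of a copy of $X$ and a product.
\end{proof}

\section{Finiteness of the cones}\label{finite}

Fix $n$. Call a surface $S$ \emph{good} if it is admissible and normal, $M|S$ is two-ended, and $h(M|S)\le n$. In this section, ``bounded'' means bounded independently of the good surface $S$.

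We recall the construction of Floyd and Oertel~\cite{FO}. Identifying the normal disks of $S$ of the same type gives a branched surface $B$ that fully carries $S$. Only finitely many $B$ occur. For each, we fix a generic branch locus and a fibered neighborhood $N(B)$ whose fibers are tangent to the faces and corners of $\bd M$. The vertical boundary $\bd_vN(B)$ consists of annuli in the interior of $M$ and rectangles meeting $\bd M$. Thicken $S$ to $S\times I\subset N(B)$ so that $S\times\bd I$ contains the horizontal boundary $\bd_hN(B)$. Then
$$M|S=G\cup J,$$
where $G$ is the closure of $M\sm N(B)$ and $J$ is an $I$--bundle, attached to $G$ along $\bd_vN(B)$.

A component of $J$ is \emph{direct} if its fibers run from $R_-$ to $R_+$, and \emph{folded} otherwise. The folded components obstruct a compatible transverse orientation of $B$. The \emph{rank} of a component is the rank of the mod $2$ intersection form of its base. For a direct component this is twice the genus.

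\begin{lemma}\label{folded}
A folded component is disjoint from $\bd M$, meets $G$, and has rank at most $n$.
\end{lemma}

\begin{proof}
Parallel normal arcs of $\bd S$ cross a common edge, so they are coherently oriented. This gives the first assertion. The second holds because $M|S$ is two-ended.

Suppose that the fibers have both ends on $R_+$. The fibers over a loop $a$ in the base form a class in $H_2(M|S,R_+;\F_2)$. Its intersection number with a loop $b$ in the zero section is $a\cdot b$. So the rank is at most the dimension of this group, which is at most $n$ by (H2). The case of $R_-$ is symmetric.
\end{proof}

\begin{lemma}\label{gap}
For each good $S$, there is a union $J'$ of components of $J$, disjoint from $\bd M$ and bounded in number and in topological type, with the following properties. It contains every folded component, and $X=G\cup J'$ is a two-ended block with $h(X)\le n$.
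\end{lemma}

\begin{proof}
Call a component of $J$ \emph{inner} if it meets $G$ and misses $\bd M$. Let $k$ bound the number of components of $\bd_vN(B)$. The bases of the inner components have at most $k$ boundary circles in all, so there are at most $k$ inner components.

For $r\ge n$, let $X_r(S)$ be the union of $G$ and the inner components of rank at most $r$. By Lemma~\ref{folded}, the other components of $J$ are products. Thus $X_r(S)$ is a block, cut off from $M|S$ by product annuli and product disks. For fixed $r$, these blocks fall into finitely many homeomorphism types. We can therefore define $n=r_0<r_1<\dots<r_{k+1}$ so that
$$r_{j+1}\ge2g(X_{r_j}(S),n)\quad\text{for all good }S.$$
Given $S$, one of the $k+1$ intervals $(r_j,r_{j+1}]$ contains the rank of no inner component. Set $X=X_{r_j}(S)$.

The components of $J$ that miss $G$ are product components of $M|S$ and can be ignored. Each inner component outside $X$ has genus at least $g(X,n)$. The remaining components meet $\bd M$. Add to them a collar of each suture of $X$ to which they are attached along rectangles. They then form a product that is attached along whole sutures and has a free circle in each component. Proposition~\ref{window} gives $h(X)\le n$. Finally, a component of $X$ without sutures is a component of $M|S$, so $X$ is two-ended.
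\end{proof}

Let $Y$ be the closure of $M\sm X$. It is the union of $S\times I$ and some direct components of $J$, and it is fibered by subintervals of the fibers of $N(B)$. The transverse orientation of $S$ orients these fibers consistently. Thus $Y=N(B_S)$ for a transversely oriented branched surface $B_S$ that fully carries $S$. Let $\DD_S\subset H^1(M)$ be the set of classes of the strictly positive real solutions of the branch equations of $B_S$. It is a relatively open, convex, rational polyhedral cone, and $[S]\in\DD_S$.

\begin{lemma}\label{forms}
$\DD_S\subset\OO_n$.
\end{lemma}

\begin{proof}
Arrange that $Y$, and all the surfaces it carries, are products in a collar of $\tb M$. Near $Y$, let $V$ be the sum of a positive field along the fibers and a field in the collar direction, supported in the collar, which points inward along $R_-$ and outward along $R_+$. The carried surfaces are positively transverse to $V$. Since $S$ is admissible, $V$ extends near $\bd M$ to a boundary field whose orbits in $X\cap\trb M$ run from $R_-(X)$ to $R_+(X)$. Then $V$ defines the sutured structure of $X$. By (H2) and (H3), there is a Morse function $g$ on $X$ with at most $n$ critical points and with $Vg>0$ near $\bd X$. Extend $g$ smoothly over $M$ in any way.

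Enlarge $Y$ slightly to a fibered neighborhood $Y'$ such that $Vg>0$ on $X\cap Y'$. A carried surface has a closed Thom form $\alpha$, supported in $Y'$, with $\alpha(V)\ge0$ everywhere and $\alpha(V)>0$ on the surface. Every point of $Y$ lies on a copy of $S$ obtained by sliding along the fibers of $Y'$. By compactness, an average of finitely many Thom forms is a form $\alpha_0$ in the class $[S]$ with $\alpha_0(V)\ge0$ on $Y'$ and $\alpha_0(V)>0$ on $Y$.

Let $S_1,\dots,S_l$ be carried surfaces whose weights generate the cone of nonnegative solutions, and let $\alpha_1,\dots,\alpha_l$ be their Thom forms. Any $u\in\DD_S$ can be written as $t_0[S]+\sum t_i[S_i]$ with $t_0>0$ and $t_i\ge0$. Set
$$\omega=t_0\alpha_0+\sum_{i=1}^lt_i\alpha_i+\varepsilon\,dg.$$
For small $\varepsilon>0$, we have $\omega(V)>0$ on $Y'$ and along $\bd M$. Outside $Y'$, we have $\omega=\varepsilon\,dg$. So $\omega$ is an adapted form in the class $u$ with at most $n$ zeros.
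\end{proof}

The number of normal disks in $J'$ has not been bounded, so there may be infinitely many branched surfaces $B_S$. The next lemma is the only place where $\TT$ enters.

\begin{lemma}\label{bounded}
As $S$ ranges over the good surfaces, only finitely many cones $\pi(\DD_S)$ occur.
\end{lemma}

\begin{proof}
The vertical boundary of $Y$ is a union of components of $\bd_vN(B)$. Two of its points lie on a common fiber of $Y$ only if they lie on a common fiber of $N(B)$. Hence the branch locus of $B_S$ is a graph with a bounded number of vertices, edges and circles.

The horizontal boundary of $Y$ is the union of $\bd_hN(B)$ and the horizontal boundary of $J'$, so it has bounded topological type. Sending a fiber to its lower endpoint identifies the sectors of $B_S$ with the pieces into which a copy of the branch locus cuts the lower horizontal boundary. Thus the sectors are bounded in number and in topological type.

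It follows that, up to renaming the unknowns, only finitely many systems of branch equations occur. So the surfaces $S_1,\dots,S_l$ above can be chosen bounded in number and with bounded weights. Each $S_i$ is then assembled from a bounded number of sectors along a bounded number of arcs and circles, and so has bounded topological type. Moreover $B_S\cap\bd M=B\cap\bd M$, so the oriented curves $\bd S_i$ belong to a finite list.

For each curve in this list, fix one of our surfaces $S^*$ with that boundary. If $\bd S_i=\bd S^*$, the cycle $S_i-S^*$ is a closed singular surface of bounded topological type. The singular and embedded Thurston seminorms on $H_2(M)$ agree~\cite[Corollary~6.18]{Ga}, so its class has bounded seminorm. The null space of the seminorm is spanned by embedded spheres and tori~\cite{Th}, and modulo that space only finitely many integral classes have bounded seminorm. A sphere is homologous to a torus, so the null space maps into $\TT$.

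Thus the classes $\pi[S_i]$ belong to a finite set. The cone $\pi(\DD_S)$ is the set of their strictly positive combinations, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $0\in\OO_n$, then $\OO_n=H^1(M)$. Otherwise, let $U=\pi(\OO_n)$ and let $U'$ be the union of the finitely many cones $\pi(\DD_S)$. By Lemma~\ref{forms}, $U'\subset U$. Since $\OO_n$ is open and $\TT$ is rational, each rational point of $U$ lifts to a rational point of $\OO_n$. By Proposition~\ref{surface}, each rational point of $U$ therefore lies in $U'$.

Choose a finite arrangement of rational hyperplanes through the origin such that $U'$ is a union of relatively open cells. Rational points are dense in every cell. So a cell that meets the open set $U$ meets $U'$ and is contained in it. Thus $U=U'$.

For a cell $c\subset U$, intersect all the open half-spaces of the arrangement that contain $c$. The result is an open, convex, rational polyhedral cone. It is the union of the cells having $c$ in their closure, and these lie in $U$ because $U$ is open. These finitely many cones cover $U$.
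\end{proof}

\begin{proof}[Proof of Corollary~\ref{fan}]
It suffices to show that $m$ takes finitely many values (cf~\cite{BM1}). If $u$ vanishes on a toral suture, then $m(u)=\infty$. Otherwise, represent $u$ by a form $\beta$ that is linear on the toral sutures. Fix a function $g$ with nondegenerate, interior critical points which is constant on each toral suture and increases along a boundary field on the rest of $\bd M$. For small $\varepsilon>0$, the form $dg+\varepsilon\beta$ is adapted and has as many zeros as $dg$.
\end{proof}

\section{Two examples}\label{examples}

\begin{example}\label{ex1}
Plumb four annuli, with cores $\alpha_1,\alpha_2,\beta_1,\beta_2$, to form an oriented surface on which each $\alpha_i$ crosses each $\beta_j$ twice. Let $M$ be the sutured manifold with this Heegaard diagram. It is a handlebody, and its spine has a vertex for each curve and an edge for each crossing. Thus $H^1(M)=\R^5$ is the space of weights on the eight edges, modulo coboundaries. The diagram gives a Morse function with four critical points, so $m\le4$ everywhere.

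Let $\ell$ be the line of classes for which parallel edges have equal weights. For $u\in\ell$, the differential in the mod $2$ Novikov complex of $(M,R_-)$ vanishes, so $m(u)=4$ by the Novikov inequalities. If $u\notin\ell$, add a coboundary so that one edge has weight $0$ and the other seven have positive weights. Each edge is dual to a disk transverse to the gradient flow, and decomposition along that disk deletes the corresponding crossing. Decomposing along the seven disks leaves one crossing, which cancels two critical points. The construction in Lemma~\ref{forms} gives $m(u)\le2$.

So $\OO_2=\R^5\sm\ell$, which is connected but not convex. The eight generators of the diagram lie in distinct $\mathrm{Spin}^c$ structures, and the sutured Floer polytope is the convex hull of two squares. A nonzero $u\in\ell$ is extremal along one of these squares. This remains true when the weight of an edge belonging to the other square is changed slightly, although $m$ then drops. Hence $m$ is not constant on the relatively open normal cones of the polytope.
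\end{example}

\begin{example}\label{ex2}
We construct the manifold of Theorem~\ref{counter} from three pieces, glued in a cycle.

Let $E\to\R/\Z$ be a bundle whose fiber $F$ is a once-punctured torus, with Anosov monodromy congruent to the identity mod $2$. Let $d$ and $d'$ be simple closed curves that form a basis of $H_1(F;\Z)$, placed in different fibers. Let $U,U'$ be thin tubular neighborhoods of them, with boundaries $T,T'$. The first piece is
$$P=E\sm\operatorname{int}(U\cup U').$$
The pairs of pants coming from the fibers through $d$ and $d'$ cut $P$ into two copies of $F\times I$. In each copy, $\bd P$ leaves three annuli whose cores are pairwise nonhomotopic, as one sees mod $2$. These pants cut an incompressible torus into annuli parallel to those three, so the torus is boundary parallel. Also $P$ is not Seifert fibered, since it has the hyperbolic filling $E$. Hence $P$ contains no essential torus or annulus.

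The second piece $O$ is the exterior of a $4$--bridge link $K\cup K'$, where $K$ has three bridges and $K'$ has one. We take an $8$--plat with many rows in which every twist region has $3$ or $6$ crossings, the parities being chosen to give these two components. The bridge distance of such plats tends to infinity with the number of rows~\cite{JM}. An essential surface in the exterior bounds the distance in terms of its Euler characteristic (\cite{BS}; see~\cite{Ja} for links). So we may assume that $O$ contains no connected, orientable, essential surface with $\chi\ge-6$.

Let $\lambda_O$ be the character of $\pi_1(O)$ that sends all meridians to $-1$. We regard characters with values $\pm1$ as local systems over $\F_3$. Triple twists do not affect Fox $3$--colorings, so the colorings form a space of dimension $4$. Modulo constant colorings, this space is $H^1(O;\lambda_O)$. Since $\chi(O)=0$, we get
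\begin{equation}\label{six}
\dim H_*(O;\lambda_O)=3+3=6.
\end{equation}

The third piece is $Z\times S^1$, where $Z$ is a torus with two holes, bounded by circles $z$ and $z'$. Choose longitudes of $K$ and $K'$ on which $\lambda_O=1$. Glue the pieces, compatibly with orientations, as follows.
\begin{itemize}
\item Glue $z\times S^1$ to $T$, with $S^1$ going to a level curve and $z$ to a meridian of $U$.
\item Glue $z'\times S^1$ to the torus of $K$, with $S^1$ going to the meridian and $z'$ to the longitude.
\item Glue the torus of $K'$ to $T'$, with the meridian going to a level curve and the longitude to a meridian of $U'$.
\end{itemize}
The result $M$ is irreducible, the three tori are incompressible, and $\bd M=\bd E$ is taken to be a toral suture.

Any choice of signs on $d$ and $d'$ extends to a character of $\pi_1(E)$. So $\lambda_O$ extends to a character $\lambda_0$ of $\pi_1(M)$ that is $-1$ on $S^1$, is trivial on $Z$, and on $P$ is restricted from $E$. Let $\theta,\zeta,\tau\in H^1(M;\Z)$ be dual, respectively, to a fiber $F\subset P$, to the torus over a nonseparating curve in $Z$, and to $T$. For a positive integer $q$, set
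$$u_t=\theta+q\zeta+t\tau.$$
Pushing one hole of $Z$ around a loop that crosses the chosen curve once defines a diffeomorphism of $M$. It fixes $\theta$ and $\tau$ and sends $\zeta$ to $\zeta\pm\tau$. Therefore
\begin{equation}\label{period}
m(u_{t+q})=m(u_t).
\end{equation}
\end{example}

By \eqref{period}, Theorem~\ref{counter} follows from the next two lemmas on taking $q=2C+2$.

\begin{lemma}
For each $q$ there is a real number $t$ with $m(u_t)\le6$.
\end{lemma}

\begin{proof}
On $P$, use the fibration. On each of $T$ and $T'$ it has one circle of minima, where $P$ lies below, and one circle of maxima, where $P$ lies above.

To build a nonsingular closed form on $Z$, start with two surfaces. One is a round planar annulus with its height function. Its outer circle is $z$, and has the same range of heights as $T$. The other is a torus with a linear form of period $q$, from which a small round disk has been removed. Choose a local primitive so that this hole has the same range of heights as the inner circle of the annulus. Join the lowest point of that inner circle to the highest point of the hole by a band along which the height increases. The result is $Z$. On the new boundary circle $z'$ there are three minima, where $Z$ lies below, and three maxima, where $Z$ lies above. All these minima are lower than all these maxima. Pull this form back to $Z\times S^1$.

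The part of $O$ below the bridge sphere consists of four solid tori, one around each bridge, joined by three $1$--handles. The same holds above the bridge sphere. So $O$ has a function with six critical points whose level curves on $\bd O$ are meridians. Its restriction to $\bd O$ has a circle of minima on each lower bridge, where $O$ lies above, and a circle of maxima on each upper bridge, where $O$ lies below. The values on these circles can be prescribed, provided that all minima are lower than all maxima.

The three forms can thus be made to agree on the gluing tori. At each critical circle, the normal derivatives from the two sides have the same sign, so the forms can be smoothed together without new zeros. The resulting class agrees with $u_0$ on each piece, and hence differs from $u_0$ by a multiple of $\tau$.
\end{proof}

\begin{lemma}
There is an integer $C\ge0$, independent of $q$, such that, if $t\in\Z$ and $m(u_t)\le6$, then $t$ is within distance $C$ of $q\Z$.
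\end{lemma}

\begin{proof}
Let $S$ be an incompressible surface given by Proposition~\ref{surface}, and set $N=M|S$, so that $h(N)\le6$. By admissibility, $\bd S$ is one circle. Isotope $S$ to meet the gluing tori minimally. Push any components parallel to $\bd O$ out of $O$, and any components parallel to $T$ into $Z\times S^1$. For a piece $A$ of $N$, we abbreviate $(A,A\cap R_-)$ to $(A,R_-)$.

\begin{claim}
$S$ is disjoint from $O$.
\end{claim}

We use $L^2$--homology over $\pi_1(M)$~\cite{Lu}. The $L^2$--Betti numbers of $(N,R_-)$ sum to at most $6$, since there is a Morse function with at most six critical points. The gluing tori cut $N$ along $\pi_1$--injective annuli and tori. These and their boundary circles are $L^2$--acyclic. By Mayer--Vietoris, $\sum_A|\chi(A,R_-)|\le6$, the sum being over the resulting pieces.

Since $u_t|O=0$, the regions of $O|S$ can be given integer heights that increase by $1$ across $S$. Let $O_j$ be the union of the regions of height $j$, and let $S_j$ be the surface between $O_j$ and $O_{j+1}$. Then $2\chi(O_j,R_-)=\chi(S_j)-\chi(S_{j-1})$, and $S_j$ is empty for large $|j|$. Hence $\chi(S_j)\ge-6$ for all $j$. The components of $S_j$ are essential and have $\chi\le0$, so there are none, by the choice of $O$. This proves the claim.

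It follows that $S\cap(Z\times S^1)$ has no horizontal component, so we may take it to be a union of circle fibers. We also write $S$ for the corresponding curves and arcs in $Z$.

\begin{claim}\label{acyclic}
Let $\lambda$ be any sign character on $N\sm\operatorname{int}O$ that agrees with $\lambda_O$ on $\bd O$. Then $N\sm\operatorname{int}O$ is $\lambda$--acyclic relative to $R_-$, and also relative to $R_+$.
\end{claim}

Indeed, $\lambda$ and $\lambda_O$ fit together to give a character on $N$, and $\bd O$ is acyclic. So $H_*(N,R_\pm)$ is the direct sum of $H_*(O;\lambda_O)$ and the homology in question. The claim follows from (H2) and \eqref{six}.

\begin{claim}
$S\cap P$ is a once-punctured torus, or a pair of pants with two boundary circles on $T$.
\end{claim}

Apply Claim~\ref{acyclic} to $\lambda_0$. The pieces of $T|S$ are $\lambda_0$--acyclic, so $P|S$ is $\lambda_0$--acyclic relative to both $R_-$ and $R_+$. Thus $S\cap P$ has the same twisted homology as the infinite cyclic cover of $P$ defined by $\theta$. So does $F$, because $U$, $U'$ and their boundaries are acyclic. Therefore $\chi(S\cap P)=-1$. Since $P$ has no essential annuli or tori, and $u_t|T=0$, the surface $S\cap P$ consists of one component of the stated kind and possibly some tori parallel to $T'$.

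Suppose that there are such tori. Let $P_1$ be the component of $P|S$ that meets $\bd M$, and let $T''$ be the torus of $S$ in its boundary. On $P_1$, use a character of $\pi_1(E)$ with $d\mapsto-1$ and $d'\mapsto1$. This agrees with $\lambda_0$ on $T$, so it can be extended by $\lambda_0$ over the rest of $N\sm\operatorname{int}O$. The resulting character is trivial on $T''$, but nontrivial on the component of $N\sm\operatorname{int}O$ containing $P_1$. Thus $H_0(T'')\ne0$, while $H_0$ of that component vanishes. Since $T''$ is a component of $R_-$ or $R_+$, this contradicts Claim~\ref{acyclic}.

\begin{claim}\label{adjacent}
The region of $Z|S$ containing $z'$ meets $z$.
\end{claim}

Suppose not, and let $Z'$ be the union of the regions that meet $z$. Let $\rho$ be a character of $\pi_1(E)$ with $d\mapsto1$ and $d'\mapsto-1$. It is trivial on $T$. Use $\rho$ on $P|S$, the trivial character on $Z'\times S^1$, and $\lambda_0$ on the other regions. By Claim~\ref{acyclic}, $(P|S)\cup(Z'\times S^1)$ is acyclic relative to $R_-$.

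If $S\cap P$ is a pair of pants, cap it with an annulus in $U$. In either case we obtain a once-punctured torus $\widehat S\subset E$ in the class of the fiber, and so $E|\widehat S$ is a product. As $U'$ and $T'$ are $\rho$--acyclic, $(P|S)\cup(U|\widehat S)$ is also acyclic relative to $R_-$. Excision and the exact sequences of triples give
$$H_k(Z'\times S^1,R_-;\F_3)\cong H_{k+1}(P|S,R_-\cup(T|S);\rho)\cong H_k(U|\widehat S,R_-;\F_3).$$
Now $U|\widehat S$ consists of one solid torus that misses $R_-$ and possibly a second that meets $R_-$ in a longitudinal annulus. So these groups have dimension $1$ for $k=0,1$ and vanish otherwise. By the K\"unneth formula, $(Z',R_-)$ has the homology of a point. Hence some component of $Z'$ is a disk that misses $R_-$. This disk is bounded either by $z$, or by an arc of $z$ and the only arc of $S$ in $Z$. The first is impossible, and the second contradicts the minimality of $S\cap T$. This proves the claim.

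Finally, $P$ contains only finitely many essential surfaces with $\chi=-1$ up to isotopy, by Haken's finiteness theorem~\cite[Section~6.3]{Ma}. The complement of $S\cap P$ in $P$ is connected. So each component of $T\sm S$ is joined to $T'$ by an arc in $P\sm S$ whose intersection number with $F$ is at most $C$ in absolute value, where $C$ depends only on $P$. By the first claim and Claim~\ref{adjacent}, one of these arcs closes up through $O$ and $Z\times S^1$ to a loop $\sigma$ in $M\sm S$. Then
$$0=u_t(\sigma)=\theta(\sigma)+q\,\zeta(\sigma)\pm t,$$
with $|\theta(\sigma)|\le C$ and $\zeta(\sigma)\in\Z$.
\end{proof}

\end{document}
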